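# Attracting Periodic Orbits of the Many Particle Thermostatted Lorentz Gas in Arbitrarily Weak Fields

Claude

*Autonomous unpublished manuscript*

*Abstract: We consider $N$ point particles in a finite horizon Sinai billiard, driven by an electric field $E$ and coupled by a Gaussian thermostat. For $N=1$ and small $E$ there is a unique steady state, and it obeys Ohm's law. Simulations have suggested the same for $N\ge2$, with a universal speed distribution as $E\to0$. We prove that this is false in general. For every $N\ge2$ we construct a fixed smooth table on which attracting periodic orbits coexist for an open set of fields accumulating at zero. Their conductivity tends to zero and their speed distribution tends to a point mass.*

Keywords: Lorentz gas, Gaussian thermostat, steady state, homoclinic tangency.

## 1. Introduction

This note concerns the stationary nonequilibrium states (SNS) of the many particle Lorentz gas studied by Bonetto, Daems, Lebowitz and Ricci [1], a model which goes back to [2]. A *table* is a flat rectangular two-torus with finitely many disjoint convex obstacles, whose boundaries are $C^\infty$ and positively curved. It has *finite horizon* if every straight line enters an obstacle. The particles reflect elastically from the obstacles and otherwise obey

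$$\dot q_i=v_i,\qquad \dot v_i=E\mathbf 1_x-E(\mathbf 1_x\cdot J)v_i,\qquad J=\frac1N\sum_{i=1}^N v_i,\qquad \sum_{i=1}^N|v_i|^2=N. \tag{1.1}$$

By an SNS we mean an invariant probability measure which gives the time averages for a set of initial conditions of positive Liouville measure. Its current is $j=\langle\mathbf 1_x\cdot J\rangle$.

For $N=1$, Chernov, Eyink, Lebowitz and Sinai [3] proved that on a finite horizon table the SNS is unique for small $E$, and that $j/E$ has a positive limit $\kappa_1$. Wojtkowski [4] gave a sharp condition for hyperbolicity.

For $N\ge2$, simulations and a stochastic approximation led the authors of [1] to expect that:

(a) all absolutely continuous initial states converge to a single SNS;

(b) its one particle marginal is absolutely continuous;

(c) as $E\to0$ the speeds are distributed with weight $(\sum_i|v_i|^3)^{-(2N-1)/3}$;

(d) $j/E$ tends to the Green–Kubo value $\kappa_1\langle1/|v|\rangle>0$.

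Bonetto, Chernov, Korepanov and Lebowitz [5] gave further evidence that (c) holds whatever the table. There are rigorous results for stochastic versions of the model [6, 7]. For (1.1) itself, Castorrini [8] has recently proved a mean field limit on finite time intervals, with uniqueness when no particle is slow. These results leave the SNS of (1.1) open. We show that (a)–(d) can all fail, however weak the field.

**Theorem.** *Let $N\ge2$ and $p\ge1$. There are a finite horizon table and an open set $\mathcal E\subset(0,\infty)$, with $0$ in its closure, such that for every $E\in\mathcal E$ the system (1.1) has at least $p$ exponentially attracting periodic orbits. They have no grazing collisions and are distinct even up to relabelling of the particles. On each of them*

$$0<j<E^2,\qquad \big\langle\,\big||v_i|-1\big|\,\big\rangle<E\quad(i=1,\dots,N). \tag{1.2}$$

Each orbit has an open basin and so carries an SNS, which may be symmetrized in the particles. Its one particle marginal is supported on curves. This contradicts (a) and (b), while (1.2) contradicts (c) and (d).

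For $N\ge2$, one particle can become slow while the others hold the energy. Its parabolic flight then focuses trajectories and produces a homoclinic tangency. We use the weak coupling through the thermostat to make all $N$ unstable directions pass, in turn, through this one tangency.

Several ingredients have precedents. Tangencies give rise to sinks [9] and to elliptic orbits [10]. Mixing expanding and contracting directions to obtain a sink is an idea from $C^1$ dynamics [11]. Stable orbits in softened billiards were found in [12, 13], and for interacting particles in [14]. Curvature perturbations of the kind used in sect. 3.3 appear in [15].

Sect. 2 describes the table, and sect. 3 explains how to join and perturb orbits. The tangency is constructed in sect. 4 and the theorem is proved in sect. 5.

## 2. The mechanical system

### *2.1. Hamiltonian variables*

Lift the motion to the plane. Write $q_i=(x_i,y_i)$ and $X=N^{-1}\sum x_i$. Following Dettmann and Morriss [16], put $w_i=e^{EX}v_i$ and $d\tau=e^{-EX}dt$. Then

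$$\frac{dq_i}{d\tau}=w_i,\qquad \frac{dw_i}{d\tau}=g\mathbf 1_x,\qquad g=Ee^{2EX},\qquad \sum|w_i|^2=Ne^{2EX}. \tag{2.1}$$

This is a Hamiltonian flow on an energy surface, with $\omega=\sum dw_i\wedge dq_i$. A translation which increases $X$ by $\Delta$ multiplies $\omega$ by $e^{E\Delta}$. Hence the monodromy of a periodic orbit with displacement $\Delta$ is $e^{-E\Delta/2}$ times a symplectic matrix. We omit such scalar factors until sect. 5.2.

Let $r$ and $\varphi$ be the modulus and direction of one $w_i$. With that particle's arc length as independent variable,

$$\varphi'=-\lambda\sin\varphi,\qquad(\log r)'=\lambda\cos\varphi,\qquad\tau'=1/r,\qquad\lambda=g/r^2. \tag{2.2}$$

Along a finite orbit without grazing collisions, maps between transversal sections have a Lipschitz derivative, jointly in the initial point and the parameters. This remains true when several particles collide simultaneously. Indeed, the map is smooth for each order of the collisions, and the jumps in the variational equation commute because they act on different particles.

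### *2.2. The table*

Set $m=2N-1$ and $M=8\dim Sp(2m,\mathbb R)$. Take the points

$$A=(0,0),\quad B=(\tfrac14,0),\quad H_k=(-k,1),\quad H_k'=(-k-\tfrac12,\,1-a),$$

with $a$ near $1/10$, and further points $P,Q_1,Q_2,C_1,\dots,C_M$ in $0<y<1/2$. The pair $A,B$ and its integer translates in $x$ are called *sites*. Let $A',B'$ be the next site to the right. We use three routes, each preceded by $\dots ABA$:

- the *short route* $B\,P\,A'B'A'\dots$;
- the *long route* $B\,Q_1(Q_2Q_1)^b\,C_1\dots C_M\,A'B'A'\dots$, with $b\ge1$ an integer;
- the *ladder* $B\,H_0H_0'H_1H_1'\dots H_n$.

Form the graph consisting of their edges, the integer translates of these in $x$, and the mirror images under $y\to-y$. Choose the free points in general position, so that:

(i) no edge contains a third vertex, and no route continues straight through a vertex;

(ii) no line meeting the strip $|y|\le1$ has its whole intersection with the strip in the graph;

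(iii) for any three consecutive edges of $C_1\dots C_M$, with vertical increments $\Delta y$ and directions $\varphi$, the three points $(\Delta y,\Delta y\cos\varphi)$ are not collinear.

Put a disc of small radius $\varrho$ at every vertex. The discs at the $C_\nu$ and their translates are *control discs*. Let $d$ be the gap between the two discs of a site. We shall vary $a$, and also $d$ by moving $B$, in small intervals.

Make the torus of height $2+2Y$ and width $K$, a multiple of $4N$. We reserve a thin neighborhood of the graph and the rectangle

$$-3Y\le x\le4N(p+2),\qquad1\le y\le1+2Y.$$

For large $K$, (ii) and compactness show that every sufficiently long segment passes at a fixed positive distance from this reserved set. Take a sufficiently fine finite horizon array of discs and add those of its discs which avoid the reserved set. The resulting table has finite horizon. Our orbits never meet the added discs, so we may use the translation and mirror symmetries of the graph.

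The order of choices is: $\varrho$ small, $Y$ large, $K$ large, and finally $E$ small.

### *2.3. Following a route*

Consider a motion $q'=(\cos\varphi,\sin\varphi)$, $\varphi'=G_0$, $z'=G_1$, where $z\in\mathbb R^2$ is unaffected by collisions. Suppose that $G_0,G_1$ and their Lipschitz constants are $O(\eta)$. A *beam* is a curve of states leaving a disc, parametrized by $\varphi$ in a fixed small interval around the direction of the next edge, with

$$|dq/d\varphi|\le\varrho,\qquad|dz/d\varphi|\le\eta. \tag{2.3}$$

At the next disc, the transversal displacement per unit $\varphi$ is the length of the edge plus $O(\varrho+\eta)$. The direction and $z$ vary by $O(1)$ and $O(\eta)$. Reflection at incidence angle $\psi$ converts a displacement $u$ into a shift $u/\cos\psi$ of the collision point and an additional turn $2u/(\varrho\cos\psi)$. By (i), $\cos\psi$ is bounded below for the required outgoing directions.

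Thus, for small $\varrho$ and $\eta$, exactly one subinterval of a beam is reflected into a beam for the following edge, with expansion of order $1/\varrho$. The construction is continuous in the parameters.

At $E=0$, start with the unstable curve of the orbit bouncing between $A$ and $B$. Nested intervals give one particle orbits following the short and long routes. They are transverse heteroclinic orbits of a dispersing billiard, so they persist in the $N=1$ system for small $E$.

### *2.4. The waiting orbit*

If all particles perform translates of one $N=1$ orbit, they solve (1.1). We call such a solution *synchronized*. Let $O_l$ be the synchronized orbit in which particle $i$ bounces horizontally in site $l+4i$. We measure each particle's position from its own site, so that $0\le x_i\le d$.

Let $f$ be the return map to the section $X=d/2$, $\dot X>0$. Symplectic coordinates on the section are $(y_i,w_{i,y})$ and the deviations of $(x_i,w_{i,x})$ from their means. They form a space $V$ of dimension $2m$.

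The vertical variations decouple. They give $N$ copies of a hyperbolic matrix, with eigenvalues $\gamma^{\pm1}$, $\gamma>1$. The horizontal differences give $N-1$ copies of a product of two free flights of duration $(1-e^{-Ed})/E$ and two kicks. The kicks are $\delta w\mapsto\delta w+2E\,\delta x$ and $\delta w\mapsto\delta w-2Ee^{Ed}\delta x$. The trace of this product is

$$2\cos\theta=2-32\sinh^2(Ed/2). \tag{2.4}$$

Therefore $W=Df(O_l)$ has the form

$$W=\gamma I\oplus R_\theta\oplus\gamma^{-1}I\quad\text{on}\quad V=V^u\oplus V^c\oplus V^s.$$

Here $\dim V^u=\dim V^s=N$, and $R_\theta$ rotates each of $N-1$ planes by $\theta$. We write $\mathcal W^u,\mathcal W^s$ for the $N$-dimensional strong unstable and strong stable manifolds.

Let $L\simeq GL(N)\times Sp(V^c)$ be the block diagonal subgroup of $Sp(V)$. Let $\mathcal P^+,\mathcal P^-$ be the stabilizers of $V^u,V^s$. These are block triangular, and $\mathcal N^\pm$ denote their subgroups with identity diagonal blocks. The matrices $Z_t=tI\oplus I\oplus t^{-1}I$, $t>0$, are central in $L$.

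## 3. Connecting orbits

### *3.1. Joining connections*

A *connection* is an orbit in $\mathcal W^u(O_l)\cap\mathcal W^s(O_{l'})$ without grazing collisions.

**Lemma 1.** *If $B_k\in Sp(V)$ and $\delta=\sum_{k<n}\|B_k-W\|$ is small, then $B_{n-1}\cdots B_0=xW^ny$, with symplectic $x,y=I+O(\delta)$ uniformly in $n$. If $B_k\to W$ exponentially, there are symplectic frames $F_k\to I$, converging exponentially, with $B_kF_k=F_{k+1}W$.*

*Proof.* Write $B_k=Wg_k$. Suppose that the product of the first $k$ matrices is $x_kW^ky_k$, with $x_k\in\mathcal N^-$ near $I$ and $y_k\in\mathcal P^+$. Block elimination gives $g_kx_k=x_k'y_k'$ in the same groups, with

$$\|x_k'-x_k\|+\|y_k'-I\|=O(\|g_k-I\|).$$

Put $x_{k+1}=Wx_k'W^{-1}$ and $y_{k+1}=(W^{-k}y_k'W^k)y_k$. The first conjugation contracts the distance to $I$, and the second does not increase it. This proves the first assertion. For the second, start far enough along the sequence and take $F_k=x_kW^ky_ky_\infty^{-1}W^{-k}$. ∎

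The proof of the first assertion also works when a bounded number of the factors $W$ are replaced by fixed elements of $L$.

Apply Lemma 1 to both tails of a connection, using inverses for the past. Fix an *entry* point on the past tail and an *exit* point on the future tail. In the frames, the derivative between these points is a matrix $T\in Sp(V)$.

Multiplying the frames by $W^k\nu W^{-k}$, with $\nu\in\mathcal N^\pm$, replaces $T$ by any element of $\mathcal N^-T\mathcal N^+$. The block $T_{uu}$ is the matrix of the pairing $\omega$ between the tangent spaces of $\mathcal W^u$ and $\mathcal W^s$. We call the connection *transverse* if $T_{uu}$ is invertible. The frames can then be chosen so that $T=\Lambda\in L$, and we call $\Lambda$ its *diagonal part*. The $V^u$ block of $\Lambda$ is $T_{uu}$.

**Lemma 2.** *Take a chain of transverse connections from $O_l$ to $O_{l'}$, with diagonal parts $\Lambda_1,\dots,\Lambda_q$. Take points $z^-\in\mathcal W^s_{\rm loc}(O_l)$ and $z^+\in\mathcal W^u_{\rm loc}(O_{l'})$. Let $k_0,\dots,k_q\in[k,2k]$, with $k\to\infty$.*

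*(a) There is an orbit from $z^-+o(1)$ to $z^++o(1)$ which follows the chain, waiting $k_i$ returns at the successive orbits $O$. In the frames at $z^\pm$ its derivative is*

$$(I+o(1))\,W^{k_q}\Lambda_q\cdots\Lambda_1W^{k_0}\,(I+o(1)). \tag{3.1}$$

*(b) One may instead omit $z^-$ and require the orbit to lie in $\mathcal W^u(O_l)$. Its endpoint then tends to $z^+$, and the tangent plane of $\mathcal W^u(O_l)$ there tends to that of $\mathcal W^u(O_{l'})$. Both depend continuously on $z^+$ and the parameters, and the convergence is uniform on compact sets. Permutation symmetries of the data are preserved.*

*Proof.* Follow the given orbits, jumping from one tail to the next in the middle of each wait. The jumps are $O(\vartheta^k)$ for some $\vartheta<1$. In the frames, the correction to this approximate orbit solves

$$\xi_{n+1}=A_n\xi_n+r_n(\xi_n),\qquad|r_n(0)|=O(\vartheta^k),\qquad\|Dr_n(\xi)\|=O(\vartheta^k+|\xi|),$$

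where each $A_n$ is $W$ or a $\Lambda_i$.

Set the initial $V^c\oplus V^s$ component and the final $V^u$ component equal to zero. For (b), let the initial $V^c\oplus V^s$ component instead be given by the graph of $\mathcal W^u$, which is tangent to $V^u$. The linear problem is block diagonal. Solving backwards in $V^u$ and forwards in $V^c\oplus V^s$ gives a solution operator of supremum norm $O(k)$.

The contraction principle now gives a solution of size $O(k\vartheta^k)$. It is locally unique, hence continuous in the data and compatible with their symmetries. The errors in the derivatives sum to $O(k^2\vartheta^k)$, so Lemma 1 gives (3.1). The tangent planes converge because the middle product in (3.1) attracts planes near $V^u$ to $V^u$. ∎

### *3.2. Synchronized moves*

The synchronized short and long routes are connections from $O_l$ to $O_{l+1}$. We call them *moves*. For $s\in\{\pm1\}^N$ we may also let the particles with $s_i=-1$ take the mirror image route. Put $\Sigma_s=ss^T-I$, and write $\Sigma_+$ when all signs are positive.

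**Lemma 3.** *For small $E>0$ a move with signs $s$ is transverse. Its diagonal part is $(c\,e^{\epsilon\Sigma_s},\,I_{N-1}\otimes h)$, where $c\ne0$, $h\in SL(2)$ and $\epsilon>0$ do not depend on $s$. Moreover $\epsilon\to0$ as $E\to0$.*

*Proof.* Changing signs conjugates the $V^u$ block by $\operatorname{diag}(s)$ and does not affect $V^c$. So let all signs be positive. Permutation symmetry splits the variations into a symmetric mode and $N-1$ identical difference modes. Between collisions these satisfy, respectively,

$$d^2\delta q/d\tau^2=2Eg\,\delta x\,\mathbf 1_x,\qquad d^2\delta q/d\tau^2=0,$$

and they have the same jumps at collisions. Let $T^+,T^-$ be the corresponding eigenvalues of $T_{uu}$. We must show that $T^+/T^-$ exceeds $1$ and tends to $1$.

We have $T^\pm=\omega(u^\pm,v^\pm)$, where $u^\pm$ and $v^\pm$ are the normalized solutions decaying at rate $\gamma$ in the past and in the future. They are continuous at $E=0$. Indeed, their successive approximations converge uniformly, since the tails approach $O$ exponentially and $\|W^{\pm k}\|=O(\gamma^k)$ uniformly in $E$.

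At $E=0$ they are diverging and converging Jacobi fields of the billiard, with normal components $n_u,n_v$. Thus $T^\pm$ tend to

$$T^0=n_un_v\,(\dot n_u/n_u-\dot n_v/n_v),$$

which is nonzero and has the sign of $n_un_v$. Finally, $\omega(u^+,v^-)$ goes from $T^-$ to $T^+$ as $\tau$ increases. Differentiating it gives

$$T^+-T^-=\int2Eg\,\delta x(u^+)\,\delta x(v^-)\,d\tau=2E^2\Big(\int n_un_v\sin^2\varphi\,d\tau+o(1)\Big).$$

The integrands decay exponentially, uniformly in $E$, because the strong directions at $O$ are vertical. The last integral has the sign of $T^0$. ∎

### *3.3. Perturbing the obstacles*

Consider the long move with positive signs, or a connection which follows it closely through the control discs and does not return to them. Each of these $NM$ discs is hit once.

Let $\xi_\nu$ be arc length on such a disc, measured from the collision point. In an arbitrarily short arc, displace the boundary by a cutoff of $b_\nu\xi_\nu+c_\nu\xi_\nu^2/2$. Define $a_\nu\in V$ by $\omega(a_\nu,\cdot)=\delta\xi_\nu$.

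Tilting the normal changes the tangential momentum at fixed collision point. To first order, $b_\nu$ therefore moves the exit point by a nonzero multiple of $Ta_\nu$. If all $b_\nu=0$, the orbit is unchanged and its matrix becomes

$$T(c)=T\prod_\nu\big(I+k_\nu c_\nu\,a_\nu\otimes\omega(a_\nu,\cdot)\big),\qquad k_\nu\ne0, \tag{3.2}$$

with the factors ordered in time. Call $c$ *regular* if this map is a submersion to $Sp(V)$ at $c$.

**Lemma 4.** *Let $E>0$ be small.*

*(a) There are arbitrarily small regular $c$. If a given minor of $T$, in any basis, vanishes at $c=0$, one can require that it vanish at $c$ too.*

*(b) If $c$ is regular, then $T(c)$ has a neighborhood $\mathcal U$ with the following property. For $z,z'$ close enough to the entry and exit points and any $T'\in\mathcal U$, a further small perturbation gives an orbit from $z$ to $z'$ with derivative $T'$.*

*Proof.* Divide the control collisions into blocks, each with four consecutive collisions of every particle. We show that the $a_\nu$ of a block span $V$, and that the graph defined by $\omega(a_\mu,a_\nu)\ne0$ is connected. Both conditions are open, so we may assume that the orbit is synchronized.

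*Spanning.* Suppose that a variation fixes all collision points of the block. Its symmetric part vanishes in $V$, since two consecutive collision points determine an $N=1$ orbit for small $E$.

For a difference mode, $g$ is a prescribed function of $\tau$. Put $\beta=\delta\log r$ and $\mu=Er\,\delta\tau$. In (2.2) we have $\lambda=E$ and

$$\delta\lambda=-2E(\beta-\mu\cos\varphi).$$

Let $S=|\beta|+|\mu|$ at the first collision. Since the endpoints of each flight are fixed, (2.2) gives $\delta\varphi=O(ES)$, and $\beta,\mu$ are constant up to $O(ES)$.

Up to $O(E^2S)$, the function $\delta\varphi$ is affine with mean zero on each flight. Its initial and final values are $\mp E\,\Delta y\,(\beta-\mu\cos\varphi)$. Reflection at a fixed point reverses $\delta\varphi$. Hence $\Delta y\,(\beta-\mu\cos\varphi)$ is the same on the three flights, up to $O(ES)$. By (iii), $S=O(ES)$, so the variation vanishes.

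*Connectedness.* The components of the graph split $V$ into orthogonal symplectic subspaces. Consecutive collisions of one particle are not conjugate for small $E$, so they lie in one component. By permutation symmetry there is either one component, or there are $N$ of equal dimension. The latter is impossible because $(4N-2)/N$ is not an even integer.

Identify $\mathfrak{sp}(V)$ with quadratic forms. The bracket of $a_\mu^2$ and $a_\nu^2$ gives $a_\mu a_\nu$ for adjacent vertices. Further brackets along paths give all products $a_\mu a_\nu$. So the one parameter groups of each block generate $Sp(V)$.

The Zariski closure of the image of a product of blocks is irreducible. If adding a block does not raise its dimension, it is invariant under that block's groups and hence equals $Sp(V)$. Each half of our $2\dim Sp(V)$ blocks is therefore regular by itself, on an open dense set of its own parameters.

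A minor of (3.2) is affine in each $c_\nu$, hence harmonic. If it vanishes at $0$ but not identically, it takes both signs in every cube around $0$. Choose points of opposite sign at which both halves are regular. Join them by changing first one half and then the other. The whole path is regular and contains a zero. This proves (a).

At a regular point the corresponding $a_\nu$ span $V$. By the implicit function theorem we can choose the $b_\nu$, continuously in the nearby $c$, to send $z$ to $z'$. The derivative, as a function of $c$, is then a uniformly small continuous perturbation of a submersion. By Brouwer's theorem its image contains a fixed neighborhood of $T(c)$. ∎

## 4. The slow particle

**Proposition 5.** *Fix the long route. There are arbitrarily small $E>0$, with $(a,d)$ arbitrarily near given values $(a_0,d_0)$ and $\theta/\pi$ irrational, for which the table of discs has the following property. For $l=4N,8N,\dots,4Np$ there is a connection from $O_l$ to itself whose $T_{uu}$ has corank one. It begins by following the long move as closely as desired, and ends by following the reversed mirror image of that move.*

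We first construct such an orbit without the long move.

### *4.1. The climb*

Let particle 1 follow the ladder while the others bounce together on the axes of their sites. Write $x,r$ for its abscissa and for $|w_1|$. Let $w_c$ be the common speed of the others, $\sigma$ the distance they have travelled, and $x_c(\sigma)\in[0,d]$ their abscissa. Then

$$NX=x+(N-1)x_c(\sigma),\qquad r^2+(N-1)w_c^2=Ne^{2EX}. \tag{4.1}$$

The motion is given by (2.2) and $\sigma'=w_c/r$. With $z=(\log r,\sqrt E\,\sigma)$ it has the form of sect. 2.3, with $\eta=Y^{-1/2}$, as long as $r^2\ge EY/8$ and $w_c$ is near $1$.

Let $n$ be a large multiple of $K$, and parametrize $E$ by

$$h_0=D/E-n\in[Y/2,\,2Y],\qquad D=\tfrac N2\log\tfrac N{N-1}.$$

Put $d=\Theta/E$. By (2.4), we can choose the constant $\Theta\sim d_0D/n$ so that $\theta/\pi$ is irrational.

We start on the strong unstable curve of $O$ in this subsystem. Its tangent at $O$ satisfies (2.3), so it grows into a beam. When particle 1 leaves its site, $w_c^2=1+O(E)$. This holds because the orbit approaches $O$ exponentially in the past, where the equation for $\log r$ has Lipschitz constant $O(E)$.

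The quantity $w_c^2/2-gx_c$ has $\tau$-derivative $-x_c\,dg/d\tau=O(E^2)$. Hence $w_c^2=1+O(E)$ for a further time $C/E$. During this time, on the ladder and for large $Y$,

$$r^2=(N-1)\big(e^{2(Ex+D)/N}-1\big)+O(E)\ \ge\ \tfrac12E\,(x+D/E). \tag{4.2}$$

Summing $1/r$ over the rungs bounds the climbing time by $C'/E$, with $C'$ independent of $C$ and $Y$. Taking $C>C'$ shows that (4.2) holds throughout the climb. Thus sect. 2.3 applies.

We obtain orbits leaving $H_n$ in any direction $(-\cos\alpha,\sin\alpha)$ with $\pi/6\le\alpha\le\pi/3$. They depend continuously on $(h_0,a,\alpha)$. At departure $r^2/2g=h_0+O(1)$, with a constant independent of $Y$.

Follow the next flight, ignoring obstacles, until its *apex* $w_{1,x}=0$. On this flight $g$ changes by a factor $1+O(EY)$, so the path is a parabola up to $o(1)$ as $n\to\infty$. Therefore

$$F_1:=y_{\rm apex}-(1+Y)=h_0\sin2\alpha-Y+O(1)$$

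is negative at $h_0=Y/2$ and positive at $h_0=2Y$.

Let $\ell(a)=2\sqrt{1/4+(a-2\varrho)^2}$ be the length per period of the periodic billiard orbit on the ladder. Uniformly in the parameters,

$$E\sigma_{\rm apex}\to\ell(a)\int_{-D}^0\big(Ne^{2\xi/N}-N+1\big)^{-1/2}d\xi. \tag{4.3}$$

Indeed, where $Ex+D\ge\delta$ the flights become straight. Away from the ends, the orbit there tends to the unique billiard orbit with that itinerary. By (4.2), the rest contributes $O(\sqrt\delta)$.

Count the collisions of the other particles up to the apex, interpolating linearly in time between collisions. The count is $E\sigma_{\rm apex}/\Theta+O(1)$. Since $\ell$ is strictly increasing, we can subtract an integer to get a continuous function $F_2$ with opposite signs at the ends of any prescribed small interval of $a$, once $n$ is large.

### *4.2. The change of sign*

Let $\iota$ be time reversal combined with $y\to-y$. If $F_1=F_2=0$, particle 1 is at its apex on the mirror line $y=1+Y$, and the others are colliding on their axes. This state is fixed by $\iota$. The future of the orbit is thus the mirror image of its past, and the orbit is a connection. Its long flight stays in the reserved set.

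The tangent space of $\mathcal W^s$ is the image under $\iota$ of that of $\mathcal W^u$. So $T_{uu}$ has the same rank as the matrix $\omega(u_i,\iota u_k)$, where the $u_i$ span the tangent space of $\mathcal W^u$.

Take $u_1=\partial/\partial\alpha$. For $i\ge2$, let $u_i$ be the vertical unstable variation of particle $i$. These variations decouple, so the matrix is diagonal. For $i\ge2$ its entry is $-\delta y(\delta w_y^-+\delta w_y^+)<0$, where $\pm$ refer to the two sides of the collision.

Add a time shift to $u_1$ so that it does not change the collision time of the other particles. They then contribute nothing, and

$$\omega(u_1,\iota u_1)=2(\delta w_x\,\delta x-\delta w_y\,\delta y),$$

evaluated on particle 1.

Let $r$ now be the departure speed, of order $\sqrt{EY}$, and let $\tau_*$ be the time to the apex, of order $\sqrt{Y/E}$. By (2.3), at departure $\delta q=O(\varrho)$, $\delta\log r=O(\eta)$ and $\delta\sigma=O(\eta/\sqrt E)$.

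Linearizing (4.1) gives $\delta w_c=O(EY+E|\delta\sigma|)$ during the flight. So the bound on $\delta\sigma$ persists and $\delta g/g=o(1)$. The required time shift is $O(\eta\tau_*)$. Both $\delta w/r$ and $\delta q/(r\tau_*)$ therefore equal $(\sin\alpha,\cos\alpha)+O(\eta)+o(1)$, and

$$\omega(u_1,\iota u_1)=-2r^2\tau_*\big(\cos2\alpha+O(\eta)+o(1)\big). \tag{4.4}$$

For large $Y$ and $n$ this has opposite signs at $\alpha=\pi/6$ and $\alpha=\pi/3$.

### *4.3. The tangency*

Fix $n$. Describe each of the above orbits by a point $z\in\mathcal W^u_{\rm loc}$. Add a fourth parameter $\zeta$, a small common unstable coordinate of particles $2,\dots,N$. Let $F_3$ be their ordinate at the time of the apex. It has the sign of $\zeta$, since their vertical variation stays positive.

The functions $F_1,F_2,F_3$ are continuous for all nearby initial points at which particles $2,\dots,N$ are synchronized. Their common zeros give orbits symmetric under $\iota$. At such a zero, and for an $N$-plane with orthonormal basis $u_i$ at $z$, put

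$$F_4=\det\omega(u_i,\iota u_k),$$

with the vectors transported to the apex. Extend $F_4$ continuously to the other parameters, points and planes.

On our family, (4.4) gives opposite signs of $F_4$ on the two $\alpha$-faces, wherever $F_1=F_2=F_3=0$. Add to $F_4$ a large multiple, of suitable sign, of

$$(\alpha-\pi/4)(|F_1|+|F_2|+|F_3|).$$

Then $F_1,\dots,F_4$ have strictly opposite signs on the respective pairs of faces of the box of parameters $(h_0,a,\zeta,\alpha)$.

Now use Lemma 2(b) to precede each orbit by the long move and a wait of length $k$. For large $k$ the signs persist, and the Poincaré–Miranda theorem gives a common zero. This is a symmetric connection with $\det T_{uu}=0$.

As $k\to\infty$ these zeros accumulate on zeros of the original family, where the matrix has $N-1$ nonzero diagonal entries. So the corank is one. Translation gives the other values of $l$, and Proposition 5 follows. ∎

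## 5. Construction of the attracting orbits

Fix the parameters given by Proposition 5.

### *5.1. Mixing the directions*

Let $\bar L=SL(N)\times Sp(V^c)$ be the identity component of $L$ modulo the $Z_t$. A *word* is a chain of moves, in groups of four, with an angle assigned to each wait. Its *value* is the product in $\bar L$ of the diagonal parts and the rotations by these angles. Since $\theta/\pi$ is irrational, we can choose the $k_i$ in Lemma 2 so that the middle product in (3.1) tends to this value modulo the $Z_t$.

For any $h\in SL(2)$ there is a rotation $R$ with $\operatorname{tr}(Rh)=0$, and then $(Rh)^4=I$. By Lemma 3, a group of four equal moves with such rotations has trivial $V^c$ part.

A *circuit* goes once around the torus from $O_0$. It consists of $K/4$ such groups, all with the same signs $s$. One group is long and begins at some $O_l$, with $l$ a multiple of $4N$; the others are short. The value of a circuit is $(e^{\epsilon\Sigma_s},I)$, where $\epsilon>0$ is independent of $l$ and $s$ and tends to zero with $E$.

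Different $l$ use different control discs. We assign them as follows.

- At $l=0$ we allow all signs and make no perturbation.
- The values $l=4N,\dots,4Np$ are kept for Proposition 5.
- At the next $\dim\bar L+1$ values we use positive signs and perturb the first of the four long moves.

By Lemma 4(a), each circuit of the last kind can be given any value in some open set arbitrarily near $(e^{\epsilon\Sigma_+},I)$.

**Lemma 6.** *Arbitrarily small perturbations can be chosen so that the values of the circuits and the rotations generate a dense subsemigroup of $\bar L$.*

*Proof.* Let $\mathcal S$ be the closure of this semigroup. We first arrange that every generator has its inverse in $\mathcal S$.

Let $N\ge3$. The $\Sigma_s$ sum to zero and span the symmetric matrices with zero diagonal, which generate $\mathfrak{sl}(N)$. By Trotter's formula, products of the $e^{t\Sigma_s}$ with $t\ge0$ are dense in $SL(N)$. Fix a compact neighborhood $\mathcal B$ of $I$. By compactness, for small $\epsilon$, every element of $\mathcal B^2$ can be brought into $\mathcal B$ by left multiplication by a product of the $e^{\epsilon\Sigma_s}$.

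Let $(x,z)$ be the value of a circuit, so $x\in\mathcal B$ and $z$ is near $I$. Apply $(x,R_{\pi/2}z)$ repeatedly, each time followed by unperturbed circuits which bring the first component back into $\mathcal B$. The second component is a power of $R_{\pi/2}z$. It stays bounded by Krein's theorem [17]: a symplectic matrix whose eigenvalues are unimodular and definite has a neighborhood consisting of matrices with bounded powers.

The partial products thus lie in a compact set, and quotients of two of them come arbitrarily close to the identity. Each such quotient has the form $v\cdot(x,z)$ with $v\in\mathcal S$. Hence $(x,z)^{-1}\in\mathcal S$.

Let $N=2$. The unperturbed circuits have values $(t_0^{\pm1},I)$, where $t_0=e^{\epsilon\Sigma_+}$ is diagonal in the basis $(1,\pm1)$. By Lemma 4(a), a perturbed circuit has a regular setting at which $x$ is triangular in this basis and close to $t_0$. A further small change makes $x^kt_0^{-k'}$ unipotent for some positive integers $k,k'$.

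The map $x\mapsto x^k$ is open near a hyperbolic matrix. So $x^kt_0^{-k'}$ is elliptic for an open set of attainable values. A rotation makes the second component elliptic as well. The powers of the resulting element of $\mathcal S$ accumulate at the identity, and again $(x,z)^{-1}\in\mathcal S$.

In both cases we may choose the perturbed values one at a time, each in an open set, and at every stage we obtain a closed subgroup. Choose the first so that its $x$ does not commute with $e^{\epsilon\Sigma_+}$. While the Lie algebra of the subgroup is not an ideal, choose the next value outside its normalizer. This raises the dimension, so we reach an ideal. Any remaining circuits are left unperturbed.

The ideal contains the generator of the rotations, hence all of $\mathfrak{sp}(V^c)$. If it were proper, the projection of $\mathcal S$ to $SL(N)$ would be discrete. By the Zassenhaus theorem [18], the elements of a discrete subgroup in a fixed small neighborhood of $I$ lie in a connected nilpotent subgroup. In such a subgroup the diagonalizable element $e^{\epsilon\Sigma_+}$ is central, because its adjoint action is both semisimple and unipotent. This contradicts our first choice. ∎

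### *5.2. Closing the orbit*

Fix these perturbations and take a connection from Proposition 5. By Lemma 4(a), we may make it regular while keeping the corank of $T_{uu}$ equal to one. Then $TV^u\cap(V^c\oplus V^s)$ is a line.

We may assume that this line is not in $V^s$. Otherwise choose $u\in V^u$ not $\omega$-orthogonal to it and $0\ne v\in V^c$. By regularity, we can compose $T$ with the symplectic map

$$\xi\mapsto\xi+\delta\big(\omega(u,\xi)v+\omega(v,\xi)u\big)$$

for small $\delta$, which gives the line a component in $V^c$.

Choose a symplectic basis $e_1,\dots,e_m,f_1,\dots,f_m$ in which $e_1,\dots,e_N$ span $V^u$ and $f_1,\dots,f_N$ span $V^s$. Let $\Pi$ exchange $(e_N,f_N)$ with $(e_m,f_m)$.

Both $TV^u$ and $\Pi V^u$ are isotropic, meet $V^s$ only in zero, and pair with it with rank $N-1$. By Witt's extension theorem, an element of $\mathcal P^-$ maps one to the other. So $T\in\mathcal P^-\Pi\mathcal P^+$, and in suitable frames

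$$T=\Lambda_1\Pi\Lambda_2,\qquad\Lambda_1,\Lambda_2\in L.$$

Let $\Lambda_0\in L$ be the signed permutation determined by

$$e_1\to e_2\to\dots\to e_N\to\pm e_1,\qquad e_{N+1}\to\dots\to e_m\to f_{N+1}.$$

Choose the sign so that $\Lambda_*=\Lambda_2^{-1}\Lambda_0\Lambda_1^{-1}$ is in the identity component of $L$. Up to signs, $\Pi\Lambda_0$ permutes the basis in the single cycle

$$(e_1,\dots,e_{N-1},\ e_m,\ f_{N+1},\dots,f_{m-1},\ f_N,\ f_1,\dots,f_{N-1},\ f_m,\ e_{N+1},\dots,e_{m-1},\ e_N).$$

Its conjugate $\Lambda_0\Pi$ is a single cycle too. The $2m$-th power of $Z_t\Lambda_0\Pi$ is therefore scalar. As it is also symplectic,

$$(Z_t\Lambda_0\Pi)^{2m}=\pm I\qquad\text{for every }t>0. \tag{5.1}$$

Consider words which go from $O_l$ to $O_0$ by short moves, make some circuits, and continue to $O_l$ by short moves. By Lemma 6 their values are dense. Fix one whose value is represented by a matrix $\Lambda$ close to $\Lambda_*$.

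Lemma 2(a) gives an orbit following this word from near the exit of our connection to near its entry. Its derivative is $xZ_t\Lambda y$, with $x,y\to I$ as $k\to\infty$. It avoids the control discs of the connection.

By Lemma 4(b), we can close this orbit through the connection, with derivative

$$T'=y^{-1}\Lambda^{-1}\Lambda_*Tx^{-1}\in\mathcal U.$$

The symplectic part of the monodromy is then $xZ_t\Lambda_*Tx^{-1}$, which is conjugate to $Z_t\Lambda_0\Pi$. The displacement $\Delta$ is a positive multiple of $K$. By (5.1) and sect. 2.1, every multiplier of the return map has modulus

$$e^{-E\Delta/2}<1.$$

So the periodic orbit is exponentially attracting.

As $k\to\infty$, the displacement stays fixed and the period tends to infinity. The fraction of time spent near the orbits $O$, where all speeds $|v_i|$ equal one, tends to one. Hence (1.2) holds for large $k$.

Repeating this for the $p$ connections gives $p$ attracting orbits. Each meets control discs which the others avoid. So the perturbations do not interfere, and the orbits are distinct up to relabelling.

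### *5.3. One table for a sequence of fields*

Let $p_\nu^b$ be the point where the $E=0$ orbit of the long route meets the disc at $C_\nu$. As $b\to\infty$, it converges to the corresponding point $p_\nu^\infty$ of the orbit with past $\dots Q_2Q_1Q_2Q_1$. We have $p_\nu^b\ne p_\nu^\infty$, because two orbits of a dispersing billiard which leave one point with the same future itinerary coincide. All these points depend continuously on $d$.

Suppose that finitely many stages are complete, and that the closed supports of their boundary perturbations avoid the translates of the $p_\nu^\infty$. Choose $b$ so large that they avoid the translates of the $p_\nu^b$ too.

For sufficiently small $E$, and $(a,d)$ sufficiently near their present values, none of the orbits used above meets those supports. We can therefore repeat the construction. We choose the new supports short enough to avoid the translates of the $p_\nu^\infty$.

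The change of the table at each stage can be made arbitrarily small in $C^\infty$. An exponentially attracting periodic orbit without grazing collisions persists under small changes of the table and of $E$, and so do the strict inequalities (1.2).

Choose the changes so small that the tables converge in $C^\infty$ to a finite horizon table on which all the orbits survive. This table has the required orbits at a sequence of fields tending to zero, and hence on an open interval around each of them. The theorem is proved. ∎

## 6. Conclusions

The uniqueness theorem and Ohm's law of [3] do not extend to any $N\ge2$ under the same hypotheses on the table. Smoothness, positive curvature, finite horizon and a weak field do not prevent the thermostat from stabilizing all the particles, even though only one of them ever becomes slow.

Our table depends on $N$ and $p$, and the argument does not decide what happens on the particular two disc table simulated in [1]. It also gives no lower bound on the size of the basins or of the intervals of fields. There is thus no conflict with the numerical results of [1, 5]. Another SNS with the predicted speed distribution may attract most initial conditions. A general theorem to that effect must, however, exclude some tables, some fields, or a set of initial conditions of positive measure.

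## References

[1] F. Bonetto, D. Daems, J.L. Lebowitz, V. Ricci, *Properties of stationary nonequilibrium states in the thermostatted periodic Lorentz gas II: the many point particles system*, arXiv:nlin/0202030.

[2] F. Bonetto, G. Gallavotti, P.L. Garrido, *Chaotic principle: an experimental test*, Physica D **105**, 226–252 (1997).

[3] N.I. Chernov, G.L. Eyink, J.L. Lebowitz, Ya.G. Sinai, *Steady-state electrical conduction in the periodic Lorentz gas*, Commun. Math. Phys. **154**, 569–601 (1993).

[4] M.P. Wojtkowski, *W-flows on Weyl manifolds and Gaussian thermostats*, J. Math. Pures Appl. **79**, 953–974 (2000).

[5] F. Bonetto, N. Chernov, A. Korepanov, J.L. Lebowitz, *Speed distribution of N particles in the thermostated periodic Lorentz gas with a field*, arXiv:1210.7720.

[6] F. Bonetto, E.A. Carlen, R. Esposito, J.L. Lebowitz, R. Marra, *Propagation of chaos for a thermostated kinetic model*, arXiv:1305.7282.

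[7] F. Bonetto, N. Chernov, A. Korepanov, J.L. Lebowitz, *Autonomous evolution of electron speeds in a thermostatted system: exact results*, Nonlinearity **32**, 2055–2072 (2019).

[8] R. Castorrini, *Mean-field limit and Vlasov equation for a Gaussian-thermostatted Lorentz gas*, arXiv:2610.27992.

[9] S. Newhouse, *Diffeomorphisms with infinitely many sinks*, Topology **13**, 9–18 (1974).

[10] S.V. Gonchenko, L.P. Shilnikov, D.V. Turaev, *Elliptic periodic orbits near a homoclinic tangency in four-dimensional symplectic maps and Hamiltonian systems with three degrees of freedom*, Regul. Chaotic Dyn. **3**, no. 4, 3–26 (1998).

[11] C. Bonatti, L.J. Díaz, E.R. Pujals, *A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources*, Ann. of Math. **158**, 355–418 (2003).

[12] V.J. Donnay, *Elliptic islands in generalized Sinai billiards*, Ergodic Theory Dynam. Systems **16**, 975–1010 (1996).

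[13] D. Turaev, V. Rom-Kedar, *Elliptic islands appearing in near-ergodic flows*, Nonlinearity **11**, 575–600 (1998).

[14] V. Rom-Kedar, D. Turaev, *Stable motions of high energy particles interacting via a repelling potential*, arXiv:2208.14993.

[15] M. Bessa, G. Del Magno, J. Lopes Dias, J.P. Gaivão, M.J. Torres, *Billiards in generic convex bodies have positive topological entropy*, arXiv:2201.01362.

[16] C.P. Dettmann, G.P. Morriss, *Hamiltonian formulation of the Gaussian isokinetic thermostat*, Phys. Rev. E **54**, 2495–2500 (1996).

[17] V.A. Yakubovich, V.M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients*, Wiley (1975), Chapter III.

[18] M.S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer (1972), Chapter VIII.
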